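\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cs}{$\mathrm{C}^*$}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short construction of orbit-breaking models]{A short construction of orbit-breaking models for UCT Kirchberg algebras}
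\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deeley, Putnam and Strung that every stable UCT Kirchberg algebra is an orbit-breaking subalgebra of a Deaconu--Renault model of $\cO_2\otimes\cK$, and that every homomorphism between the $K$-groups of two such algebras is induced by an open inclusion of orbit-breaking groupoids. The same argument gives their unital results inside $\cO_2$. Breaking orbits at a closed set amounts to deleting that set from the domain of the map, so the $K$-theory can be read off from Pimsner's Toeplitz extension. The ambient systems are two explicit skew products, which do not depend on the algebras being realized. We also identify and repair a defect in the original procedure for removing a fixed point.
\end{abstract}

\maketitle

\section*{Introduction}

A Kirchberg algebra is a simple, separable, nuclear, purely infinite \Cs-algebra. By the theorem of Kirchberg and Phillips \cite{Kir,Phi}, the stable Kirchberg algebras satisfying the Universal Coefficient Theorem (UCT) are determined by their $K$-groups. It is natural to look for dynamical models of these algebras, and of the maps between them.

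One source of models is orbit-breaking, introduced by Putnam for Cantor minimal systems \cite{Put1}. Deeley, Putnam and Strung \cite{DPS} recently extended it from homeomorphisms to local homeomorphisms. Their main result \cite[Theorems 6.2 and 6.3]{DPS} realizes every stable UCT Kirchberg algebra by breaking orbits in a groupoid model of $\cO_2\otimes\cK$, and every homomorphism of $K$-groups by an open inclusion of such groupoids. There is a unital counterpart inside $\cO_2$, in which $K_0$ has an extra summand $\Z$ \cite[Theorems 5.1 and 5.4]{DPS}. We prove these results as Theorems~\ref{thm:stable} and~\ref{thm:unital}, without using any result from \cite{DPS}.

The argument in \cite{DPS} has three substantial parts. The $K$-theory of an orbit-breaking algebra is computed by Putnam's excision method \cite{Put2}, which requires an auxiliary groupoid with a new topology and a transversal for it. The models of $\cO_2$ are products of binary factors of shifts of finite type, analysed through Smale spaces and their Ruelle algebras. Minimality is obtained from Markov partitions.

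None of these tools is needed here. The groupoid obtained by breaking the orbits of $\varphi:X\to X$ at $Y$ is itself a Deaconu--Renault groupoid, namely that of $\varphi|_{X\setminus Y}$. Comparing two Toeplitz extensions then gives its $K$-theory, together with naturality in $Y$. Our ambient systems are skew products over a shift, whose $K$-theory reduces to a $1\times1$ or $2\times 2$ determinant. Minimality follows by considering two preimages of a point. For the main theorem, one two-to-one map of $\{0,1\}^{\mathbb N}\times\R^9$ serves for all algebras and all homomorphisms.

Our set-up differs from that of \cite{DPS} in one respect. In the stable case, the proof given there deletes a fixed point from a compact, locally expanding model of $\cO_2$. Our stable system is also a compact system with a fixed point deleted, and orbits are broken by the same rule. However, the map is branched at the deleted point, and it is not required to be locally expanding. A change is forced. For the systems used in \cite{DPS}, breaking orbits at a non-compact set gives a subgroupoid which is neither open nor \'etale. In fact, no local homeomorphism of a compact space can produce $\cO_3\otimes\cK$ inside $\cO_2\otimes\cK$ by that rule (Proposition~\ref{prop:fixed}). All the conclusions of \cite[Theorems 6.2 and 6.3]{DPS} are retained, and the unital results are proved in their original setting.

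Groupoid models for UCT Kirchberg algebras go back to Spielberg \cite{Spi} and Katsura \cite{Kat4}, and Evington and Sibbel have given principal models in the stable case \cite{ES}. The distinguishing feature of \cite{DPS} is that morphisms are realized as well. We keep its overall plan and borrow three of its devices: placing $Y$ over a point which is not eventually periodic, using irrational multiples to embed into a torus, and realizing homomorphisms by free resolutions and mapping cones. For homeomorphisms twisted by vector bundles, orbit-breaking algebras are treated as Cuntz--Pimsner algebras in \cite{AAF}, and through partially defined maps by Kettner \cite{Ket}. Studying orbit-breaking through relative $K$-theory is Putnam's idea \cite{Put2}. The transfer computation on the torus is a special case of one by Exel, an Huef and Raeburn \cite{EHR}, and the use of a repelling point to obtain local contractivity follows Anantharaman-Delaroche \cite{AD}.

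Section~\ref{sec:prelim} records the standard results that we quote. In Section~\ref{sec:ob} we identify the orbit-breaking groupoids and compute their $K$-theory, and in Section~\ref{sec:pi} we give conditions under which they yield Kirchberg algebras. The two ambient systems are built in Section~\ref{sec:models}. Section~\ref{sec:unital} realizes homomorphisms by inclusions of spaces and deduces the unital results. Section~\ref{sec:stable} proves the main theorem and ends with the discussion of the fixed point, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

All spaces are second countable, locally compact and Hausdorff, and $K^*(X)$ means $K_*(C_0(X))$.

\subsection{Groupoids}
An open bisection $\cS$ of an \'etale groupoid $\cH$ implements a homeomorphism $\alpha_{\cS}:s(\cS)\to r(\cS)$. The groupoid is \emph{minimal} if all its orbits are dense, and \emph{essentially principal} if the units with trivial isotropy are dense. It is \emph{locally contracting} if every non-empty open set of units contains an open set $V$ such that $\overline V\subset s(\cS)$ and $\alpha_{\cS}(\overline V)\subsetneq V$ for some open bisection $\cS$.

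An open inclusion of amenable \'etale groupoids induces an inclusion of their \Cs-algebras. If $\cH$ is amenable, minimal, essentially principal and locally contracting, then the separable nuclear algebra $C^*(\cH)$ is simple \cite[Theorem 5.1]{BCFS}, is purely infinite \cite[Proposition 2.4]{AD} and satisfies the UCT \cite{Tu}. It is unital if the unit space is compact. Otherwise it is non-unital, hence stable \cite{Zha}.

We use the Kirchberg--Phillips theorem in the following form, see \cite[Theorem 8.4.1]{Ror}. Every graded isomorphism between the $K$-groups of two stable UCT Kirchberg algebras is induced by a $^*$-isomorphism, and a unital UCT Kirchberg algebra with zero $K$-theory is isomorphic to $\cO_2$.

\subsection{Deaconu--Renault groupoids}
Let $D\subset X$ be open and let $\varphi:D\to X$ be a local homeomorphism. Its \emph{Deaconu--Renault groupoid} \cite{Dea,Ren} consists of the triples $(x,k-l,z)$, with $k,l\geq0$, such that $\varphi^k(x)$ and $\varphi^l(z)$ are defined and equal. Such a triple has range $x$ and source $z$. A base for the topology is given by the bisections
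\[
\{(x,k-l,z)\mid x\in V,\ z\in W,\ \varphi^k(x)=\varphi^l(z)\},
\]
where $\varphi^k$ and $\varphi^l$ are defined and injective on the open sets $V$ and $W$, respectively. This groupoid is Hausdorff, \'etale and amenable \cite[Section 2]{Ren}.

By a \emph{system} $(X,\varphi)$ we mean a proper, surjective local homeomorphism $\varphi:X\to X$. Its groupoid is always denoted by $\G$, and its \emph{orbits} are the orbits of $\G$. The \emph{backward orbit} of a point or subset $Y$ is $\orb^-(Y)=\bigcup_{k\geq0}\varphi^{-k}(Y)$. A point $x$ is \emph{eventually periodic} if $\varphi^k(x)=\varphi^l(x)$ for some $k\neq l$, that is, if it has non-trivial isotropy in $\G$.

\subsection{Correspondences}
Let $E$ be a \Cs-correspondence over $A$ with left action $\lambda$, and put $J=\lambda^{-1}(\cK(E))\cap(\ker\lambda)^\perp$. The Toeplitz algebra $\cT_E$ is generated by the universal representation $(\pi,T)$ of $E$. There is a $^*$-homomorphism
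\[
\kappa:J\to\cT_E,\qquad \kappa(a)=\pi(a)-T^{(1)}(\lambda(a)),
\]
where $T^{(1)}$ sends the rank-one operator $\theta_{\xi,\eta}$ to $T_\xi T_\eta^*$. Let $\cI_E$ be the ideal generated by $\kappa(J)$. The Cuntz--Pimsner algebra is $\cO_E=\cT_E/\cI_E$.

\begin{theorem}[Pimsner \cite{Pim}; Katsura {\cite[Section 8]{Kat}}]\label{thm:pimsner}
The maps $\pi:A\to\cT_E$ and $\kappa:J\to\cI_E$ induce isomorphisms on $K$-theory. If $J=A$, they identify $K_*(\cI_E)\to K_*(\cT_E)$ with $\id-[E]$, where $[E]$ is the endomorphism of $K_*(A)$ induced by $E$.
\end{theorem}

A local homeomorphism $\varphi:D\to X$ gives a correspondence $E$ over $C_0(X)$, the completion of $C_c(D)$ with
\begin{equation}\label{eq:corr}
(a\xi b)(x)=a(x)\xi(x)b(\varphi(x)),\qquad
\langle\xi,\eta\rangle(z)=\sum_{\varphi(x)=z}\overline{\xi(x)}\eta(x).
\end{equation}
Here $J=C_0(D)$. By \cite[Proposition 10.9]{Kat2}, $\cO_E$ is canonically isomorphic to the \Cs-algebra of the Deaconu--Renault groupoid. The isomorphism is the identity on $C_0(X)$ and sends $\xi\in C_c(D)$ to the function $(x,1,\varphi(x))\mapsto\xi(x)$.

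For a system $(X,\varphi)$ we write $\varphi_!$ for $[E]$. This is the usual \emph{transfer} on $K^*(X)$, and it equals $(\varphi^{-1})^*$ when $\varphi$ is a homeomorphism. By Theorem~\ref{thm:pimsner}, $K_*(C^*(\G))=0$ whenever $\id-\varphi_!$ is invertible.

\subsection{Mapping cones}
The cone of a $^*$-homomorphism $\theta:A\to B$ is
\[
\Cone(A\to B)=\{(a,f)\in A\oplus C_0([0,1),B)\mid f(0)=\theta(a)\}.
\]
Writing $SB=C_0((0,1),B)$, we have a natural extension
\begin{equation}\label{eq:cone}
0\to SB\to\Cone(A\to B)\to A\to0,
\end{equation}
whose boundary maps are identified with $\theta_*$. Hence the cone has zero $K$-theory if $\theta_*$ is an isomorphism. It also follows that a morphism of short exact sequences gives a short exact sequence of cones.

\section{Orbit-breaking as restriction of the domain}\label{sec:ob}

Fix a system $(X,\varphi)$.

\begin{definition}
For a closed set $Y\subset X$, let $\G_Y$ be the Deaconu--Renault groupoid of $\varphi|_{X\setminus Y}:X\setminus Y\to X$.
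\end{definition}

The unit space of $\G_Y$ is $X$, and each of its basic bisections is a basic bisection of $\G$. So if $Y_1\subset Y_2$, then $\G_{Y_2}\subset\G_{Y_1}\subset\G$ are open inclusions of amenable \'etale groupoids.

Call a closed set $Y$ \emph{admissible} if it meets each orbit at most once and contains no eventually periodic point. Equivalently, for $y,y'\in Y$ and $k,l\geq 0$,
\begin{equation}\label{eq:adm}
\varphi^k(y)=\varphi^l(y')\quad\Longrightarrow\quad y=y'\text{ and }k=l.
\end{equation}
The next lemma says that $\G_Y$ is then the orbit-breaking groupoid of \cite[Definition 2.4]{DPS}: orbits which miss $Y$ are untouched, and the orbit of $y\in Y$ is split into $\orb^-(y)$ and its complement.

\begin{lemma}\label{lem:same}
If $Y$ is admissible, then
\[
\G_Y=\{(x,p,z)\in\G\mid x\in\orb^-(Y)\Leftrightarrow z\in\orb^-(Y)\}.
\]
\end{lemma}

\begin{proof}
A point $x\notin Y$ lies in $\orb^-(Y)$ if and only if $\varphi(x)$ does. This gives the inclusion from left to right.

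Conversely, let $\varphi^k(x)=\varphi^l(z)$. If neither $x$ nor $z$ lies in $\orb^-(Y)$, then $(x,k-l,z)\in\G_Y$ by definition. If both do, let $a,b\geq0$ be least such that $y=\varphi^a(x)$ and $y'=\varphi^b(z)$ lie in $Y$. Then $\varphi^{k+b}(y)=\varphi^{l+a}(y')$, so $y=y'$ and $k-l=a-b$ by \eqref{eq:adm}. By the choice of $a$ and $b$, we have $(x,a-b,z)\in\G_Y$.
\end{proof}

The $K$-theory computation does not need admissibility.

\begin{theorem}\label{thm:K}
Suppose that $K_*(C^*(\G))=0$. Then there are isomorphisms $K_*(C^*(\G_Y))\cong K^*(Y)$, for all closed $Y\subset X$, with the following property. If $Y_1\subset Y_2$, they carry the map induced by $C^*(\G_{Y_2})\subset C^*(\G_{Y_1})$ to the restriction map $K^*(Y_2)\to K^*(Y_1)$.
\end{theorem}

\begin{proof}
Put $D=X\setminus Y$, and let $E_Y$ be the correspondence \eqref{eq:corr} of $\varphi|_D$. Its Toeplitz extension is
\[
0\to\cI_Y\to\cT_Y\to C^*(\G_Y)\to0.
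\]
If $Y_1\subset Y_2$, then $E_{Y_2}\subset E_{Y_1}$, and universality gives a map $\cT_{Y_2}\to\cT_{Y_1}$ preserving the generators. It lifts the inclusion $C^*(\G_{Y_2})\subset C^*(\G_{Y_1})$, so it is a morphism of extensions, and it commutes with $\pi$. It also commutes with $\kappa$. Indeed, $C_0(D)$ is the closed span of the products $\xi\bar\eta$, where $\xi,\eta\in C_c(D)$ are supported in a common open set on which $\varphi$ is injective. Such a product acts as $\theta_{\xi,\eta}$, so $\kappa(\xi\bar\eta)=\pi(\xi\bar\eta)-T_\xi T_\eta^*$, and this formula does not involve $Y$.

Applying this to $\emptyset\subset Y$ and taking cones, we obtain an exact sequence
\[
0\to\Cone(\cI_Y\to\cI_\emptyset)\to\Cone(\cT_Y\to\cT_\emptyset)\to\Cone(C^*(\G_Y)\to C^*(\G))\to0.
\]
The middle term has zero $K$-theory, because $\pi$ identifies both $K_*(\cT_Y)$ and $K_*(\cT_\emptyset)$ with $K^*(X)$. Therefore
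\begin{align*}
K_*(C^*(\G_Y))&\cong K_*\big(\Cone(C^*(\G_Y)\to C^*(\G))\big)\\
&\cong K_{*+1}\big(\Cone(\cI_Y\to\cI_\emptyset)\big)\\
&\cong K_{*+1}\big(\Cone(C_0(D)\to C_0(X))\big)\\
&\cong K_{*+1}(SC_0(Y))\cong K^*(Y).
\end{align*}
The first isomorphism comes from \eqref{eq:cone} and the hypothesis, and the second is the boundary map. The third is induced by $\kappa$, using Theorem~\ref{thm:pimsner}, \eqref{eq:cone} and the five lemma. The fourth is induced by the surjection $(a,f)\mapsto f|_Y$, whose kernel $C_0([0,1),C_0(D))$ is contractible. By the first paragraph, each step is natural in $Y$.
\end{proof}

\section{Minimality and pure infiniteness}\label{sec:pi}

We consider three conditions on a system $(X,\varphi)$.
\begin{enumerate}
\item[(P1)] Every point has at least two preimages, and the points which are not eventually periodic are dense.
\item[(P2)] Every point has a dense backward orbit.
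\item[(P3)] Some fixed point $x_0$ has a neighbourhood base of relatively compact open sets $V_m$ with $\overline{V_{m+1}}\subsetneq V_m$ and $\varphi(\overline{V_{m+1}})=\overline{V_m}$.
\end{enumerate}

\begin{proposition}\label{prop:pi}
Assume \textup{(P1)--(P3)}, and let $Y$ be admissible, possibly empty. Then $\G_Y$ is minimal, essentially principal and locally contracting. Hence $C^*(\G_Y)$ is a UCT Kirchberg algebra, which is unital if $X$ is compact and stable otherwise.
\end{proposition}

\begin{proof}
By (P1), $\G$ is essentially principal, and hence so is $\G_Y$.

Let $x\in X$ have distinct preimages $x_1$ and $x_2$. Their backward orbits cannot both meet $Y$. For if $\varphi^k(y)=x_1$ and $\varphi^l(y')=x_2$ with $y,y'\in Y$, then $\varphi^{k+1}(y)=\varphi^{l+1}(y')$, and \eqref{eq:adm} forces $x_1=x_2$. Say $\orb^-(x_1)$ misses $Y$. Then it is contained in the $\G_Y$-orbit of $x$, which is therefore dense by (P2). So $\G_Y$ is minimal.

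The fixed point $x_0$ is not in $Y$, so it has an open neighbourhood $W$ which misses $Y$ and on which $\varphi$ is injective. The open bisection $\{(x,1,\varphi(x))\mid x\in W\}$ of $\G_Y$ implements $h=(\varphi|_W)^{-1}$. Let $O\subset X$ be open and non-empty. By minimality, some open bisection of $\G_Y$ implements a homeomorphism $\beta$ from a neighbourhood of $x_0$ into $O$. Choose $m$ so that $\overline{V_m}$ lies in $W$ and in the domain of $\beta$, and put $V=\beta(V_m)\subset O$. Then $\beta h\beta^{-1}$ is implemented by an open bisection of $\G_Y$, and it maps $\overline V$ onto $\beta(\overline{V_{m+1}})\subsetneq V$.
\end{proof}

\section{Constructing $\cO_2$ and $\cO_2\otimes\cK$}\label{sec:models}

Let $\Gamma$ be a finite directed graph which has at least two edges, and an edge from $a$ to $b$ for every ordered pair of vertices $(a,b)$. Write $i(e)$ and $t(e)$ for the initial and terminal vertices of an edge $e$. Let $\Sigma$ be the space of infinite paths $\omega=\omega_1\omega_2\cdots$, with shift $\sigma$. For a finite path $u$, possibly a vertex, $[u]$ denotes the set of infinite paths beginning with $u$.

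Let $M$ be $\R^n$ or $\T^n=\R^n/\Z^n$, and label each edge $e$ by a finite covering map $g_e:M\to M$. We obtain a system
\[
X=\Sigma\times M,\qquad\varphi(\omega,v)=(\sigma(\omega),g_{\omega_1}(v)).
\]
Condition (P1) always holds: at least two edges end at each vertex, and each $[u]$ is uncountable while only countably many paths are eventually periodic. Condition (P3) holds if some loop $e$ is labelled by twice a linear isometry. In that case we take $x_0=(eee\cdots,0)$ and $V_m=[e^m]\times\{|v|<2^{-m}\}$ for $m\geq3$.

\begin{lemma}\label{lem:skew}
For $c\in K^*(M)$, let $[u]c\in K^*(X)$ be the pull-back of $c$ to the clopen set $[u]\times M$. Let $F=\bigoplus_a[a]K^*(M)$, the sum being over the vertices, and define $\Phi:F\to F$ by
\[
\Phi([a]c)=\sum_{i(e)=a}[t(e)]\,(g_e)_!c.
\]
If $\id-\Phi$ is invertible, then $K_*(C^*(\G))=0$.
\end{lemma}

\begin{proof}
By continuity of $K$-theory, the elements $[u]c$ generate $K^*(X)$. The map $\varphi:[eu]\times M\to[u]\times M$ is the product of a homeomorphism with $g_e$, so $\varphi_!([eu]c)=[u]\,(g_e)_!c$. Since $[a]$ is the disjoint union of the sets $[e]$ with $i(e)=a$, it follows that $\varphi_!$ restricts to $\Phi$ on $F$. It also follows that each element of $K^*(X)$ is sent into $F$ by some power of $\varphi_!$. Thus $\varphi_!$ is locally nilpotent on $K^*(X)/F$. So $\id-\varphi_!$ is invertible on $F$ and on $K^*(X)/F$, and hence on $K^*(X)$.
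\end{proof}

\begin{theorem}\label{thm:O2K}
For each $n\geq1$ there is a system as above, with $X=\{0,1\}^{\mathbb N}\times\R^n$ and both labels homeomorphisms, which satisfies \textup{(P1)--(P3)} and has $C^*(\G)\cong\cO_2\otimes\cK$.
\end{theorem}

\begin{proof}
Let $\rho(v_1,\dots,v_n)=(-v_n,v_1,\dots,v_{n-1})$ and $\delta=(1,0,\dots,0)$, and put
\[
h_0(v)=\tfrac12\rho(v),\qquad h_1(v)=v+\delta.
\]
Let $\Gamma$ have one vertex and two loops $0$ and $1$, labelled by $g_0=h_0^{-1}$ and $g_1=h_1^{-1}$. The loop $0$ gives (P3).

The backward orbit of $(\omega,v)$ consists of the points $(u\omega,h_u(v))$, where $u$ is a word and $h_u=h_{u_1}\cdots h_{u_k}$. Since each $h_u$ is a homeomorphism, (P2) will follow if the orbit of $v$ under the semigroup generated by $h_0$ and $h_1$ is dense in $\R^n$. This orbit contains
\[
h_1^{k_0}h_0h_1^{k_1}h_0\cdots h_0h_1^{k_m}(v)=h_0^m(v)+\sum_{j=0}^mk_j2^{-j}\rho^j(\delta)
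\]
for all integers $k_j\geq0$. Any $2n$ consecutive vectors $\rho^j(\delta)$ are the standard basis vectors and their negatives. So the orbit contains $h_0^m(v)+2^{2n-m}\Z^n$ for every $m\geq2n$, and is dense.

On $K^*(\R^n)\cong\Z$ we have $(g_1)_!=1$ and $(g_0)_!=\pm1$, so $\id-\Phi=\mp1$. By Lemma~\ref{lem:skew} and Proposition~\ref{prop:pi}, $C^*(\G)$ is a stable UCT Kirchberg algebra with zero $K$-theory, and so is isomorphic to $\cO_2\otimes\cK$.
\end{proof}

The next system is needed only for the unital results.

\begin{theorem}\label{thm:O2}
For each $n\geq1$ there is a system as above, with $X=\Sigma\times\T^n$ and all labels of the form $g_\epsilon(v)=(2\epsilon_1v_1,\dots,2\epsilon_nv_n)$, $\epsilon\in\{\pm1\}^n$, such that
\begin{enumerate}
\item $X$ has no isolated points, $\varphi$ is open, mixing and locally expanding, and the set of eventually periodic points is dense with empty interior;
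\item \textup{(P1)--(P3)} hold and $C^*(\G)\cong\cO_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=4^n$ and
\[
L=\begin{bmatrix}1&1\\N-2&N-1\end{bmatrix}.
\]
This matrix has trace $N$ and determinant $1$, so $\det(1-NL)=1$. Let $\Gamma$ have two vertices and, for each $\epsilon$, exactly $L_{ab}$ edges from $a$ to $b$ labelled $g_\epsilon$. Conditions (P1) and (P3) hold as noted above.

Give $\Sigma$ the metric $2^{-k}$, where $k$ is the first place at which two paths differ, and give $X$ the maximum of this and the flat metric. Then $\varphi$ doubles all distances less than $1/4$, so it is locally expanding. A non-empty open set $O$ contains a set $[u]\times W$ with $W$ a ball. Lengthening $u$, we may assume that $2^mW=\T^n$, where $m$ is the length of $u$. Then $\varphi^{m+1}(O)=X$, which gives mixing and (P2). If $\omega$ is eventually periodic and $v$ is rational, then $(\omega,v)$ has a finite forward orbit, and such points are dense. The rest of (1) is immediate.

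The ring $K^*(\T^n)$ is the exterior algebra on the classes of the coordinate unitaries $z_1,\dots,z_n$. Let $c_P$, for $P\subset\{1,\dots,n\}$, be its monomial basis, and put $\epsilon_P=\prod_{j\in P}\epsilon_j$. Then $g_\epsilon^*c_P=2^{|P|}\epsilon_Pc_P$. The correspondence \eqref{eq:corr} of $g_\epsilon$ has the orthonormal basis $\{2^{-n/2}\prod_{j\in P}z_j\}_P$. Composing its left action with $g_\epsilon^*$ therefore gives $2^n$ copies of the identity correspondence, so $(g_\epsilon)_!g_\epsilon^*=2^n$. Hence $(g_\epsilon)_!c_P=2^{n-|P|}\epsilon_Pc_P$, and
\[
\sum_\epsilon(g_\epsilon)_!c_P=\begin{cases}Nc_P&\text{if }P=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
Thus $\id-\Phi$ is the direct sum of $1-NL^T$ and an identity matrix, and is invertible. By Lemma~\ref{lem:skew} and Proposition~\ref{prop:pi}, $C^*(\G)\cong\cO_2$.
\end{proof}

\section{Orbit-breaking inside $\cO_2$}\label{sec:unital}

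In view of Theorem~\ref{thm:K}, what remains is to realize a given homomorphism as a restriction map. We choose presentations in which the homomorphism only deletes and inserts coordinates. The resulting diagram of \Cs-algebras then commutes exactly, and no limits are needed.

\begin{theorem}\label{thm:spaces}
Let $\psi_*:G_*\to H_*$ be a homomorphism of countable $\Z/2$-graded abelian groups. There are compact sets $Z_1\subset Z_2\subset\R^9$, with $0$ a non-isolated point of $Z_1$, and isomorphisms
\[
K^*(Z_2\setminus\{0\})\cong G_*,\qquad K^*(Z_1\setminus\{0\})\cong H_*
\]
which carry the restriction map to $\psi_*$.
\end{theorem}

\begin{proof}
First consider an ungraded homomorphism $\psi:G\to H$. Let $I_0$, $I_1$ and $I_2$ be disjoint copies of the sets $\ker\psi$, $G$ and $H$, and let $F_k$ be the free abelian group on $I_k$. Define surjections $q:F_0\oplus F_1\to G$ and $q':F_1\oplus F_2\to H$ by sending each generator to the element it names, except that $q'(g)=\psi(g)$ for $g\in I_1$. With $\tau(x_0,x_1)=(x_1,0)$, we have $q'\tau=\psi q$.

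Let $R=\ker q$ and $R'=\ker q'$. Since $q(F_0)=\ker\psi$, we have $\tau(R)=R'\cap F_1$, and so $R'/\tau(R)$ embeds in $F_2$. Subgroups of free abelian groups are free, so the surjections $R\to\tau(R)$ and $R'\to R'/\tau(R)$ split. Hence $R$ and $R'$ have bases indexed by countable sets $J_0\sqcup J_1$ and $J_1\sqcup J_2$, such that $\tau$ kills the vectors indexed by $J_0$ and matches those indexed by $J_1$. Let $a$ and $b$ be the column-finite integer matrices of the inclusions $R\subset F_0\oplus F_1$ and $R'\subset F_1\oplus F_2$. Then $\tau a=b\tau$.

For a countable set $I$, put $A(I)=\bigoplus_IC_0(\R)$. Then $K_0(A(I))=0$, and $K_1(A(I))$ is free on $I$. Choose disjoint open intervals $O_j\subset\R$ for $j\in J_0\sqcup J_1\sqcup J_2$. Wrapping $O_j$ exactly $m$ times around $\R\cup\{\infty\}$ gives a $^*$-homomorphism
\[
\mu_{j,m}:C_0(\R)\to C_0(O_j)\subset C_0(\R)
\]
inducing multiplication by $m\in\Z$ on $K_1$, where we take $\mu_{j,0}=0$. Maps with different $j$ have orthogonal ranges. So the formula $\hat a(f)_i=\sum_j\mu_{j,a_{ij}}(f_j)$ defines a $^*$-homomorphism inducing $a$ on $K_1$, and we define $\hat b$ in the same way. Consider the square
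\[
\begin{array}{ccc}
A(J_0\sqcup J_1)&\xrightarrow{\ \hat a\ }&A(I_0\sqcup I_1)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
A(J_1\sqcup J_2)&\xrightarrow{\ \hat b\ }&A(I_1\sqcup I_2),
\end{array}
\]
whose vertical maps delete the coordinates in $J_0$ and $I_0$ and insert zeros in $J_2$ and $I_2$. It commutes: since $\mu_{j,0}=0$, both composites are given by the same formula as $\hat a$, applied to the matrix $\tau a=b\tau$. We obtain a $^*$-homomorphism $\Cone(\hat a)\to\Cone(\hat b)$. As $a$ and $b$ are injective, \eqref{eq:cone} shows that both cones have $K_1=0$, and that the induced map on $K_0$ is $\psi:\coker a\to\coker b$. It also shows that the spectrum of each cone is a countable union of copies of $\R$ and $\R^2$. Since $R'$ contains the generator $0\in I_2$, the quotient $A(J_1\sqcup J_2)$ is non-zero, and so $\Cone(\hat b)$ is non-unital.

Apply this construction to $\psi_0$ and $\psi_1$, suspend the second map, and take the direct sum. This gives a $^*$-homomorphism $\theta:P\to Q$ of separable commutative \Cs-algebras inducing $\psi_*$, with $Q$ non-unital. Let
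\[
P'=\{(p,f)\in P\oplus C([0,1],Q)\mid f(0)=\theta(p)\}
\]
be its mapping cylinder. Then $\theta$ is the composite of the homotopy equivalence $P\to P'$ given by constant paths and the surjection $P'\to Q$ given by evaluation at $1$. Let $Z_1\subset Z_2$ be the one-point compactifications of the spectra of $Q$ and $P'$. The point at infinity is not isolated in $Z_1$, because $Q$ is non-unital.

The suspension and the cylinder each add one dimension, so the compact metrizable space $Z_2$ is a countable union of compact cubes of dimension at most $4$. By the countable sum theorem, $\dim Z_2\leq4$. By the Menger--N\"obeling theorem, $Z_2$ therefore embeds in $\R^{9}$; see \cite[Chapter 1]{Eng} for both results. Finally, translate the point at infinity to $0$.
\end{proof}

\begin{theorem}\label{thm:unital}
Let $(X,\varphi)$ be the system of Theorem~\ref{thm:O2} with $n=18$, so that $C^*(\G)\cong\cO_2$. Let $\psi_*:G_*\to H_*$ be a homomorphism of countable graded abelian groups. Then there are finite-dimensional compact admissible sets $Y_1\subset Y_2\subset X$ such that
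\begin{enumerate}
\item $\G_{Y_2}\subset\G_{Y_1}\subset\G$ are open inclusions of minimal, essentially principal, locally contracting groupoids, whose \Cs-algebras are unital UCT Kirchberg algebras;
\item $C^*(\G_{Y_2})$ has $K$-groups $(\Z\oplus G_0,G_1)$, $C^*(\G_{Y_1})$ has $K$-groups $(\Z\oplus H_0,H_1)$, and the inclusion induces $(\id\oplus\psi_0,\psi_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Z_1\subset Z_2$ from Theorem~\ref{thm:spaces}, and a path $\omega\in\Sigma$ which is not eventually periodic. The map $\jmath(v)=(v,\sqrt2\,v)$ is a continuous injective homomorphism $\R^9\to\T^{18}$. Put $Y_i=\{\omega\}\times\jmath(Z_i)$.

Suppose that $\varphi^k(\omega,\jmath(z))=\varphi^l(\omega,\jmath(z'))$. The first coordinate gives $k=l$. The second then gives $\jmath(2^k(z-z'))=0$, so $z=z'$. Thus both sets are admissible, and (1) follows from Proposition~\ref{prop:pi}. Statement (2) follows from Theorem~\ref{thm:K} and the natural splitting $K^*(Z_i)=K^*(\{0\})\oplus K^*(Z_i\setminus\{0\})$.
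\end{proof}

\section{The stable case and the removed fixed point}\label{sec:stable}

We can now prove the main theorem.

\begin{theorem}\label{thm:stable}
Let $(X,\varphi)$ be the system of Theorem~\ref{thm:O2K} with $n=9$, so that $C^*(\G)\cong\cO_2\otimes\cK$. Let $A$ and $B$ be stable UCT Kirchberg algebras, and let $\psi_*:K_*(A)\to K_*(B)$ be a homomorphism of graded groups. Then there are admissible sets $Y_1\subset Y_2\subset X$, both finite-dimensional, locally compact and non-compact, such that
\begin{enumerate}
\item $\G_{Y_2}\subset\G_{Y_1}\subset\G$ are open inclusions of minimal, essentially principal, locally contracting groupoids;
\item there are isomorphisms $A\cong C^*(\G_{Y_2})$ and $B\cong C^*(\G_{Y_1})$ under which the inclusion $C^*(\G_{Y_2})\subset C^*(\G_{Y_1})$ becomes an embedding $\Psi:A\to B$ with $K_*(\Psi)=\psi_*$.
\end{enumerate}
In particular, every stable UCT Kirchberg algebra is isomorphic to an orbit-breaking subalgebra of $C^*(\G)$.
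\end{theorem}

\begin{proof}
Take $Z_1\subset Z_2$ from Theorem~\ref{thm:spaces}, and a sequence $\omega\in\{0,1\}^{\mathbb N}$ which is not eventually periodic. Put
\[
Y_i=\{\omega\}\times\{z/|z|^2\mid z\in Z_i\setminus\{0\}\}.
\]
These sets are closed in $X$ and homeomorphic to $Z_i\setminus\{0\}$, hence non-compact. If $\varphi^k(\omega,v)=\varphi^l(\omega,v')$, then $k=l$ by the choice of $\omega$, and $v=v'$ because the labels are injective. So both sets are admissible.

Proposition~\ref{prop:pi} gives (1), and shows that each $C^*(\G_{Y_i})$ is a stable UCT Kirchberg algebra. By Theorems~\ref{thm:K} and~\ref{thm:spaces}, there are isomorphisms $K_*(C^*(\G_{Y_2}))\cong K_*(A)$ and $K_*(C^*(\G_{Y_1}))\cong K_*(B)$ under which the inclusion induces $\psi_*$. Lifting them by the Kirchberg--Phillips theorem gives (2).
\end{proof}

\begin{remark}
The theorem can be put in the language of \cite[Section 6]{DPS}. Since $\varphi$ is proper, it extends to a continuous open surjection of the compact metrizable space $X\cup\{w\}$, where the point at infinity $w$ is fixed. Each compact set $Y_i\cup\{w\}$ meets every orbit at most once, and $w$ is its only eventually periodic point. By Lemma~\ref{lem:same}, removing $w$ and breaking orbits as prescribed in \cite[Definition 2.4]{DPS} gives exactly $\G_{Y_i}$. The extended map is a local homeomorphism everywhere except at $w$.
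\end{remark}

We finish by showing that this exception is necessary. Part (1) below applies to the systems of \cite[Section 6]{DPS}, in which every point has at least two preimages. It shows that \cite[Lemma 2.5(3) and Proposition 2.6]{DPS} fail for the non-compact sets used there. Part (2) shows that no other local homeomorphism of a compact space can yield, for example, $\cO_3\otimes\cK$.

\begin{proposition}\label{prop:fixed}
Let $(X,\varphi)$ be a system with $X$ compact, let $w$ be a fixed point, and put $U=X\setminus\{w\}$. Let $Y$ be a non-empty, relatively closed subset of $U$ satisfying \eqref{eq:adm}. Give
\[
\cH=\{(x,p,z)\in\G|_U\mid x\in\orb^-(Y)\Leftrightarrow z\in\orb^-(Y)\}
\]
the relative topology from the reduction $\G|_U$.
\begin{enumerate}
\item If $\varphi^{-1}(w)\neq\{w\}$ and $Y$ is not compact, then $\cH$ is neither open in $\G|_U$ nor \'etale.
\item If $C^*(\G|_U)\cong\cO_2\otimes\cK$ and $\cH$ is \'etale, then $\Z$ is a direct summand of $K_0(C^*(\cH))$.
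\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $x\neq w$ be a preimage of $w$, and let $h$ be a local inverse of $\varphi$ with $h(w)=x$. Choose $y_m\in Y$ with $y_m\to w$, and put $z_m=h(\varphi(y_m))$ for large $m$. Since $\varphi^2(h(y_m))=\varphi(z_m)$, the arrows $\gamma_m=(h(y_m),1,z_m)$ converge in $\G|_U$ to $(x,1,x)\in\cH$. Clearly $h(y_m)\in\orb^-(Y)$. The only point of $Y$ in the orbit of $z_m$ is $y_m$. For large $m$ we have $z_m\neq y_m$, and $\varphi^k(z_m)=\varphi^k(y_m)\neq y_m$ for all $k\geq1$. So $z_m\notin\orb^-(Y)$ and $\gamma_m\notin\cH$, which shows that $\cH$ is not open. If $\cH$ were \'etale, then $s(\cS\cap\cH)$ would be open for every open bisection $\cS$ of $\G|_U$, and so $\cH$ would be open.

For (2), it suffices to show that $K_0(C^*(\cH))\cong K^0(Y)$ and that $Y$ has a non-empty compact open subset. Suppose first that $w$ has a preimage $x\neq w$. Then $Y$ is compact by (1), and $\cH=\G_Y|_U$ by Lemma~\ref{lem:same}. Since $(x,1,w)\in\G_Y$, the algebras $C^*(\cH)$ and $C^*(\G|_U)$ are full hereditary subalgebras of $C^*(\G_Y)$ and $C^*(\G)$. Theorem~\ref{thm:K} now gives the required isomorphism.

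Suppose instead that $\varphi^{-1}(w)=\{w\}$. Then Lemma~\ref{lem:same} and Theorem~\ref{thm:K} apply to the system $(U,\varphi)$ and give the isomorphism. Let $C$ be the connected component of $w$ in $X$. The number of preimages is locally constant, so $\varphi:\varphi^{-1}(C)\to C$ is a homeomorphism, and hence $\varphi^{-1}(C)=C$. As $\G|_U$ is minimal, either $C=X$ or $C=\{w\}$. In the first case, $\varphi$ is a minimal homeomorphism of $U$. Every cocompact action of $\Z$ on a locally compact space, and in particular every minimal one, has a non-zero invariant Radon measure \cite[Theorem 1.1]{KMR}. This would give a non-zero densely defined trace on $\cO_2\otimes\cK$, which is impossible. So $C=\{w\}$, and any point of $Y$ has a clopen neighbourhood in $X$ which misses $w$. Its intersection with $Y$ is compact and open in $Y$.
\end{proof}

\end{document}
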